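\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathbb{G}}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathcal{F}}
\newcommand\D{\mathcal{D}}
\newcommand\bE{\mathbf{E}}
\newcommand\bM{\mathbf{M}}
\newcommand\bV{\mathbf{V}}
\newcommand\be{\mathbf{e}}
\newcommand\dx{\,\mathrm{d}x}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\title[Martingales in Hadamard spaces]{Martingales with prescribed terminal value\\ in Hadamard spaces}
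\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on a filtration generated by Brownian motions and a Poisson
random measure, every integrable random variable with values in an arbitrary
Hadamard space is the terminal value of a unique martingale. The iterated
conditional barycenters converge to this martingale along all partitions of
vanishing mesh. Neither local compactness nor a lower curvature bound is
assumed. It follows that Sturm's nonlinear heat semigroup exists as a full
limit, independent of the time steps, for every Markov process driven by such
a noise. For Euclidean Brownian motion we give an explicit error bound, and on
a flat torus we identify the limit with the gradient flow of the energy. We
also solve the associated Dirichlet problems, without any symmetry of the
generator.
\end{abstract}

\maketitle
\tableofcontents

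\section{Introduction and main results}

In his work~\cite{St02} on nonlinear martingales, Sturm developed conditional
expectations for random variables $\xi$ with values in a \emph{Hadamard space}
$(X,d)$, that is, a complete $\mathrm{CAT}(0)$ space. Given a filtration
$(\F_t)$, one lets $\bE_t\xi$ be the barycenter of the conditional law of
$\xi$ given $\F_t$. This operation is a contraction, but it lacks the tower
property: in general $\bE_s\bE_t\xi\neq\bE_s\xi$ for $s<t$. Hence every
partition $\Pi=\{0=t_0<\dots<t_n=T\}$ produces its own process
\begin{equation}\label{eq:scheme}
  \bE^{\Pi}_t\xi:=\bE_t\,\bE_{t_i}\cdots\bE_{t_{n-1}}\xi
  \quad\text{for $t_{i-1}\le t<t_i$,}\qquad \bE^\Pi_T\xi:=\xi,
\end{equation}
from an $\F_T$-measurable $\xi$. A theory in continuous time depends on the
following question. \emph{Does $\bE^\Pi_t\xi$ converge as the mesh $|\Pi|$
tends to zero, to a limit which does not depend on the partitions?}

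The question has an analytic counterpart. For a Markov semigroup $(p_t)$ on a
space $M$ and a map $f:M\to X$, put
\begin{equation}\label{eq:Pt}
  P_tf(x):=\bary\big(f_{\#}\,p_t(x,\cdot)\big).
\end{equation}
In~\cite{St05}, Sturm proposed to define the harmonic map flow as the limit of
$(P_{t/n})^nf$. The variational theory of Korevaar and Schoen~\cite{KS} and
Mayer~\cite{May} needs an energy, and therefore a symmetric generator. Sturm's
definition does not.

For smooth targets, martingales with prescribed terminal value were
constructed by Kendall~\cite{Ken}, Picard~\cite{Pic91} and
Darling~\cite{Dar}, and their approximation by barycenters was studied by
Picard~\cite{Pic94}. Picard~\cite{Pic05} later treated trees by a stochastic
calculus adapted to them. For general Hadamard spaces, the closest results are
those of Sturm~\cite{St05} and of Christiansen and Sturm~\cite{ChS}. They rest
either on compactness in the target, which gives a limit along a subsequence,
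or on an additional lower curvature bound, which excludes branching. To our
knowledge, the question has remained open for general $X$, even on the
filtration of one Brownian motion.

Our approach has parallels with the treatment by Hauer, He and Liu~\cite{HHL} of the
Bessel-type inclusion $u''+\frac{1-2s}{t}u'\in Au$ for a maximal monotone
operator $A$, which goes back to Barbu~\cite{Bar} and Brezis~\cite{Bre} for
$s=1/2$. There, monotonicity makes the distance between two solutions a
subsolution of the underlying linear equation. Comparing a solution with its
own translates shows that the size of its derivative is monotone. The
resulting bounds make the regularized solutions a Cauchy family, and the
contraction property carries the limit from regular data to all data. Our proof
has analogous steps, with the variance inequality of $X$ in place of the
monotonicity of $A$. There is no Yosida approximation to estimate in our
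setting. Instead, we trap the conditional variance of each time step between
two consecutive values of the monotone quantity (Lemma~\ref{lem:apriori}).
The errors then telescope.\medskip

We answer the question for the following filtrations. They include the natural
filtration of every L\'evy process in $\R^m$.

\begin{definition}
  A \emph{Wiener--Poisson filtration} is the completed filtration generated by
  at most countably many real Brownian motions $B^1,B^2,\dots$ and a Poisson
  random measure $\mathcal N$ on $(0,\infty)\times U$ with intensity
  $\mathrm{d}t\otimes\nu$, all independent. Here $\nu$ is $\sigma$-finite, and
  $\nu=0$ is allowed.
\end{definition}

Maps into $X$ are assumed to have separable range. Since the closed convex
hull of a separable set is separable, we may and do take $X$ separable. We
fix $T>0$ and $o\in X$, and write $L^p(X)$ for the $\F_T$-measurable
$\xi$ with $\E\,d^p(o,\xi)<\infty$. The next notion is modelled on~\cite{ChS}.

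\begin{definition}
  A process $(Y_t)_{0\le t\le T}$ is a \emph{martingale} if there are
  partitions $\Pi_n$ with $|\Pi_n|\to0$ and $\xi_n\in L^1(X)$ such that
  $\bE^{\Pi_n}_t\xi_n\to Y_t$ in $L^1(X)$ for every $t$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
  Let $X$ be a Hadamard space, $(\F_t)$ a Wiener--Poisson filtration,
  $1\le p<\infty$ and $\xi\in L^p(X)$. Then, up to modification, there is
  exactly one martingale $(\bM_t\xi)_{0\le t\le T}$ with terminal value $\xi$,
  and
  \begin{equation}\label{eq:conv}
    \lim_{|\Pi|\to0}\ \sup_{0\le t\le T}\E\,d^p(\bE^\Pi_t\xi,\bM_t\xi)=0.
  \end{equation}
  For $s\le t$ and $\hat\xi\in L^1(X)$, one has
  \begin{align}
    \label{eq:tower} \bM_s\bM_t\xi&=\bM_s\xi,\\
    \label{eq:contr} d(\bM_t\xi,\bM_t\hat\xi)&\le\E[d(\xi,\hat\xi)\,|\,\F_t].
  \end{align}
  The martingale has a c\`adl\`ag modification, which is continuous if $\nu=0$.
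\end{theorem}

To state the analytic consequences, let $(p_t)$ be a semigroup of probability
kernels on a Polish space $M$. We call it \emph{driven by a Wiener--Poisson
noise} if, on some Wiener--Poisson filtration, there are adapted processes
$\Xi^x$, $x\in M$, such that $\Xi^x_0=x$ and $\Xi^x_t$ has conditional law
$p_{t-s}(\Xi^x_s,\cdot)$ given $\F_s$ for $s\le t$. Examples are given in
Section~\ref{sec:app}.

\begin{theorem}\label{thm:semigroup}
  Let $(p_t)$ be driven by a Wiener--Poisson noise and let $f:M\to X$ be
  bounded and Borel. Then for all $x\in M$ and $t>0$, the limit
  \[
    P^*_tf(x):=\lim P_{h_1}\cdots P_{h_n}f(x)
    \qquad\big(h_1+\dots+h_n=t,\ \max_i h_i\to0\big)
  \]
  exists. One has $P^*_{s+t}=P^*_sP^*_t$ and
  $d(P^*_tf,P^*_t\hat f)\le p_t\,d(f,\hat f)$, and $P^*_{T-t}f(\Xi^x_t)$ is
  the martingale with terminal value $f(\Xi^x_T)$.
\end{theorem}

For Brownian motion $B$ in $\R^m$ we can say more. On the Hadamard space
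$L^2(\R^m/\Z^m,X)$, with metric $d_2$, consider
\[
  \D(g):=\sup_{h>0}\frac1h\int_{\R^m/\Z^m}\E\,d^2\big(g(x+B_h),g(x)\big)\dx .
\]
This functional is convex and lower semicontinuous. Up to normalization it is
the energy of~\cite{KS}, and it equals $\int|\nabla g|^2$ if $X=\R$.

\begin{theorem}\label{thm:flat}
  Let $(p_t)$ be the semigroup of Brownian motion in $\R^m$. If $f:\R^m\to X$
  is bounded and $L$-Lipschitz and $h_1+\dots+h_n=t$, then
  \begin{equation}\label{eq:rate}
    \sup_{x\in\R^m}d\big(P_{h_1}\cdots P_{h_n}f(x),P^*_tf(x)\big)
    \le L\sqrt{m\max_ih_i}.
  \end{equation}
  On $\Z^m$-periodic maps, $(P^*_t)$ extends to the gradient flow of $\D/4$ in
  $L^2(\R^m/\Z^m,X)$.
\end{theorem}

Finally, we obtain the well-posedness of Dirichlet problems. Let $S\subseteq M$
be a Borel set such that $p_t(x,\cdot)=\delta_x$ for $x\in S$, and
$p_t(x,S)\to1$ as $t\to\infty$ for every $x\in M$. Then $(\Xi^x_n)_{n\in\mathbb N}$
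is almost surely eventually constant. We denote its final value by
$\Xi^x_\infty$.

\begin{theorem}\label{thm:dirichlet}
  Let $(p_t)$ be driven by a Wiener--Poisson noise and let $S$ be as above.
  For every bounded Borel map $\varphi:S\to X$ there is a unique bounded Borel
  map $u:M\to X$ with $u=\varphi$ on $S$ and $P^*_tu=u$ for all $t>0$. The
  processes $u(\Xi^x_t)$ are martingales. If $\hat u$ is the solution for
  $\hat\varphi$, then
  \begin{equation}\label{eq:dirichlet}
    d(u(x),\hat u(\hat x))\le
    \E\,d\big(\varphi(\Xi^x_\infty),\hat\varphi(\Xi^{\hat x}_\infty)\big)
    \qquad\text{for all $x,\hat x\in M$.}
  \end{equation}
\end{theorem}

\begin{remark}
  We do not know whether~\eqref{eq:conv} holds on every filtration.
  Lemma~\ref{lem:compare} is valid in that generality, but our bound for its
  error term uses independent increments.
\end{remark}

The remainder of the paper has four parts. Section~\ref{sec:pre} collects
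facts about barycenters and introduces a dense class of terminal values.
Section~\ref{sec:wp} contains the main estimate, Theorem~\ref{thm:cauchy}, and
the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:interpol} we show that
convexity inequalities pass to the limit. Section~\ref{sec:app} contains the
proofs of Theorems~\ref{thm:semigroup}--\ref{thm:dirichlet} and examples.

\section{Preliminaries}\label{sec:pre}

The following facts can be found in~\cite[Sections 2, 4 and 6]{St03}. Any four
points of $X$ satisfy the \emph{quadrilateral inequality}
\begin{equation}\label{eq:quad}
  d^2(a_1,a_3)+d^2(a_2,a_4)\le
  d^2(a_1,a_2)+d^2(a_2,a_3)+d^2(a_3,a_4)+d^2(a_4,a_1).
\end{equation}
The law of an integrable random variable $F$ in $X$ has a barycenter
$\bary F$, and
\begin{equation}\label{eq:barcontr}
  d(\bary F,\bary\hat F)\le\E\,d(F,\hat F).
\end{equation}
Jensen's inequality $\phi(\bary F)\le\E\,\phi(F)$ holds for convex, lower
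semicontinuous $\phi:X\to[0,\infty]$. If $F$ is bounded and
$\Var F:=\E\,d^2(F,\bary F)$, then one has the \emph{variance inequality}
\begin{equation}\label{eq:var}
  d^2(\bary F,a)+\Var F\le\E\,d^2(F,a)\qquad\text{for all $a\in X$.}
\end{equation}

We apply these to regular conditional laws. For bounded $\xi$, write
$\bV_t(\xi):=\E\,d^2(\xi,\bE_t\xi)$. By~\eqref{eq:var}, every bounded
$\F_t$-measurable $\zeta$ satisfies
\begin{equation}\label{eq:cvar}
  \E\,d^2(\bE_t\xi,\zeta)+\bV_t(\xi)\le\E\,d^2(\xi,\zeta).
\end{equation}
Iterating~\eqref{eq:barcontr} gives
\begin{equation}\label{eq:picontr}
  d(\bE^\Pi_t\xi,\bE^\Pi_t\hat\xi)\le\E[d(\xi,\hat\xi)\,|\,\F_t].
\end{equation}
Thus $\bE^\Pi_t$ is a contraction of each $L^p(X)$. It fixes $\F_t$-measurable
variables and preserves balls of $X$. Note also that
$\bE^\Pi_t=\bE^{\Pi\cup\{t\}}_t$.

We need a metric form of the Efron--Stein inequality~\cite{ES}. Its proof is
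Enflo's cube argument~\cite{Enf}.

\begin{proposition}\label{prop:ES}
  Let $F$ be a bounded $X$-valued function of independent random variables
  $\omega_1,\dots,\omega_n$. For $J\subseteq\{1,\dots,n\}$, let $F^J$ be
  obtained by replacing the $\omega_i$, $i\in J$, with fixed independent
  copies $\omega_i'$, and put $I(J):=\E\,d^2(F,F^J)$. Then
  \[
    2\Var F\le\sum_{i=1}^nI(\{i\}).
  \]
\end{proposition}

\begin{proof}
  For disjoint $J$ and $K$, apply~\eqref{eq:quad} to
  $F,F^J,F^{J\cup K},F^K$. Exchanging $\omega_i$ with $\omega_i'$ preserves the
  joint law, so taking expectations gives $2I(J\cup K)\le2I(J)+2I(K)$.
  Moreover, $F^{\{1,\dots,n\}}$ is an independent copy of $F$, so
  $2\Var F\le I(\{1,\dots,n\})$ by~\eqref{eq:var}.
\end{proof}

From now on, $(\F_t)$ is a Wiener--Poisson filtration. Choose $m$ of the
Brownian motions and disjoint sets $U_1,\dots,U_l$ with
$\lambda_i:=\nu(U_i)<\infty$, and put $\lambda:=\sum_i\lambda_i$. With
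$N^i_t:=\mathcal N((0,t]\times U_i)$, the process
\[
  Z_t:=(B_t,N_t)=(B^1_t,\dots,B^m_t,N^1_t,\dots,N^l_t)
\]
takes values in $\G:=\R^m\times\Z^l$, which carries the Euclidean metric. We
identify $v\in\R^m$ with $(v,0)\in\G$ and write $\be_1,\dots,\be_l$ for the
unit vectors of $\{0\}\times\Z^l$. By $\Lip(L,R)$ we denote the class of
$L$-Lipschitz maps from some power $\G^k$ into the closed ball of radius $R$
about $o$. For such a map $f$ on $\G$, put
\[
  P_hf(z):=\bary f(z+Z_h),\qquad V_hf(z):=\Var f(z+Z_h).
\]
On $\G^k$ we let $P_h$ act in the last variable. By~\eqref{eq:barcontr}, it
preserves $\Lip(L,R)$.

\begin{definition}
  A random variable $\xi$ is \emph{regular}, with \emph{nodes}
  $0=s_0\le s_1\le\dots\le s_k=T$, if for some $Z$ as above and some
  $f\in\Lip(L,R)$,
  \[
    \xi=f(W_1,\dots,W_k),\qquad W_j:=Z_{s_j}-Z_{s_{j-1}}.
  \]
\end{definition}

Let $\xi$ be regular and let $\Pi'$ be a partition containing its nodes. Write
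$r^+$ for the successor of $r$ in $\Pi'$. The increments of $Z$ after time $r$
are independent of $\F_r$. Hence backward induction shows that, for each $j$
and all $r\in\Pi'\cap[s_{j-1},s_j]$,
\begin{equation}\label{eq:markov}
  \bE^{\Pi'}_r\xi=u_r(W_1,\dots,W_{j-1},Z_r-Z_{s_{j-1}}),
\end{equation}
where $u_r\in\Lip(L,R)$ and $u_r=P_{r^+-r}u_{r^+}$ for $r<s_j$. To pass from
$j$ to $j-1$, one sets the last variable equal to $0$.

\begin{proposition}\label{prop:dense}
  The regular variables are dense in $L^p(X)$ for $1\le p<\infty$.
\end{proposition}

\begin{proof}
  The $\sigma$-fields generated by the vectors $W=(W_1,\dots,W_k)$ form a
  directed family, which generates $\F_T$ up to null sets. So it suffices to
  approximate $g(W)$, where $g$ is Borel and takes finitely many values $a_i$.
  Choose compact sets $K_i\subseteq g^{-1}(a_i)$ such that $W\in\bigcup K_i$
  with probability close to $1$. Choose $\delta>0$ smaller than half of their
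  mutual distances. If $\operatorname{dist}(w,K_i)<\delta$, let $f(w)$ be the
  point with parameter $1-\operatorname{dist}(w,K_i)/\delta$ on the geodesic
  $[0,1]\to X$ from $o$ to $a_i$. Elsewhere, let $f(w)=o$. Then $f$ is
  Lipschitz, $d(o,f)\le\max_id(o,a_i)$, and $f=g$ on $\bigcup K_i$.
\end{proof}

\section{Well-posedness of the terminal value problem}\label{sec:wp}

The central result of this section compares two discretizations.

\begin{theorem}\label{thm:cauchy}
  Let $\xi=f(W_1,\dots,W_k)$ be regular, with $f\in\Lip(L,R)$. Let
  $\Pi\subseteq\Pi'$ be partitions which contain its nodes. Then for every
  $t\in\Pi$,
  \begin{equation}\label{eq:cauchy}
    \E\,d^2(\bE^\Pi_t\xi,\bE^{\Pi'}_t\xi)
    \le k(m+\lambda)L^2\,|\Pi|+CT\,|\Pi|^{1/2}.
  \end{equation}
  The constant $C$ depends only on $m,\lambda,L,R,T$, and $C=0$ if $\lambda=0$.
\end{theorem}

We first explain how the main theorem follows from this estimate.

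\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\xi$ be regular. Given $\Pi$, round each node down to a point of $\Pi$,
  and let $\xi_\Pi$ be the regular variable with the same $f$ and the new
  nodes. Then $\xi_\Pi\to\xi$ in $L^2(X)$ as $|\Pi|\to0$. For
  $\Pi'\supseteq\Pi$ and $t\in[0,T]$, apply~\eqref{eq:cauchy} to $\xi_\Pi$ and
  the partitions $\Pi\cup\{t\}\subseteq\Pi'\cup\{t\}$. Together
  with~\eqref{eq:picontr}, this gives
  \[
    \lim_{|\Pi|\to0}\ \sup_{\Pi'\supseteq\Pi}\ \sup_{t}\
    \E\,d^2(\bE^\Pi_t\xi,\bE^{\Pi'}_t\xi)=0 .
  \]
  Two arbitrary partitions can be compared with their union. Hence
  $\bE^\Pi_t\xi$ is Cauchy as $|\Pi|\to0$, uniformly in $t$. This holds in
  $L^2(X)$ and, by boundedness, in every $L^p(X)$. By
  Proposition~\ref{prop:dense} and~\eqref{eq:picontr}, the Cauchy property in
  $L^p(X)$ extends to all $\xi\in L^p(X)$. The limit $\bM_t\xi$ is a martingale
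  satisfying~\eqref{eq:conv} and~\eqref{eq:contr}.

  If $s\le t\in\Pi$, then $\bE^\Pi_s\xi=\bE^\Pi_s\bE^\Pi_t\xi$, and
  \eqref{eq:tower} follows from~\eqref{eq:conv} and~\eqref{eq:picontr}. Next,
  let $Y_t=\lim\bE^{\Pi_n}_t\xi_n$ be any martingale with $Y_T=\xi$. Then
  $\xi_n\to\xi$ in $L^1(X)$, so $Y_t=\lim\bE^{\Pi_n}_t\xi=\bM_t\xi$. This proves
  uniqueness.

  It remains to study the paths. Let $\xi$ be regular and
  $s_{j-1}\le s<t\le s_j$. Take $\Pi'$ containing $s$, $t$ and the nodes. With
  the notation of~\eqref{eq:markov}, the variable
  $\zeta:=u_t(W_1,\dots,W_{j-1},Z_s-Z_{s_{j-1}})$ is $\F_s$-measurable and
  $d(\bE^{\Pi'}_t\xi,\zeta)\le L|Z_t-Z_s|$. By~\eqref{eq:picontr},
  $d(\bE^{\Pi'}_s\xi,\zeta)\le L\,\E|Z_{t-s}|$. Letting $|\Pi'|\to0$, we obtain
  \[
    d(\bM_s\xi,\bM_t\xi)\le L|Z_t-Z_s|+L\,\E|Z_{t-s}|\qquad\text{almost surely.}
  \]
  So right limits along a countable dense set of times define a c\`adl\`ag
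  modification, which is continuous if $\nu=0$. For general $\xi$, choose
  regular $\xi_n$ with $\E\,d(\xi_n,\xi)\le4^{-n}$. By~\eqref{eq:contr}, Doob's
  maximal inequality and the Borel--Cantelli lemma, the c\`adl\`ag processes
  $\bM_t\xi_n$ converge uniformly in $t$, almost surely.
\end{proof}

The proof of Theorem~\ref{thm:cauchy} has two parts. We first bound the
distance between the two schemes by the failure of additivity of the variance
along the finer one. We then bound this failure by the increments of a
monotone energy. Telescoping errors of this kind are familiar from the implicit
Euler scheme for gradient flows, see~\cite[Chapter~4]{AGS}.

\begin{lemma}\label{lem:compare}
  Let $\xi$ be bounded, $\Pi\subseteq\Pi'$, $x_r:=\bE^\Pi_r\xi$ and
  $y_r:=\bE^{\Pi'}_r\xi$. For consecutive points $s<t$ of $\Pi$, one has
  \[
    \E\,d^2(x_s,y_s)\le\E\,d^2(x_t,y_t)+\bV_s(y_t)-Q,
    \qquad Q:=\sum_{r\in\Pi'\cap[s,t)}\bV_r(y_{r^+}).
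  \]
\end{lemma}

\begin{proof}
  Apply~\eqref{eq:cvar} at every $r\in\Pi'\cap[s,t)$ to $y_{r^+}$ and
  $\zeta=x_s$. The sum of these inequalities is
  \[
    \E\,d^2(y_s,x_s)+Q\le\E\,d^2(y_t,x_s).
  \]
  Put $b:=\bE_sy_t$. Since $x_s=\bE_sx_t$, inequality~\eqref{eq:cvar} also gives
  \[
    \E\,d^2(x_s,b)+\E\,d^2(x_t,x_s)\le\E\,d^2(x_t,b).
  \]
  Finally, by~\eqref{eq:quad} for $y_t,x_t,x_s,b$,
  \[
    d^2(y_t,x_s)+d^2(x_t,b)\le d^2(y_t,x_t)+d^2(x_t,x_s)+d^2(x_s,b)+d^2(b,y_t).
  \]
  Take expectations and add the three inequalities. Since
  $\E\,d^2(b,y_t)=\bV_s(y_t)$, the claim follows.
\end{proof}

We now define the energy. For $f\in\Lip(L,R)$ on $\G$, $z\in\G$ and
$v\in\R^m$, let
\[
  |\partial_vf|(z):=\limsup_{\varepsilon\to0+}
  \frac{d(f(z+\varepsilon v),f(z))}{\varepsilon}.
\]
This is Borel in $(z,v)$, positively homogeneous in $v$, and at most $L|v|$.
Let $G$ be a standard Gaussian vector in $\R^m$, independent of everything
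else, and put
\[
  e_f(z):=\E\,|\partial_Gf|^2(z),\qquad
  \Gamma_f(z):=e_f(z)+\sum_{i=1}^l\lambda_i\,d^2(f(z+\be_i),f(z)).
\]
Then $0\le\Gamma_f\le(m+\lambda)L^2$. For real functions and $\lambda=0$, the
following are the gradient bound and the local and reverse Poincar\'e
inequalities of the heat semigroup~\cite[Section~4.7]{BGL}. For Poincar\'e
inequalities with $\mathrm{CAT}(0)$ targets, see also Gromov~\cite{Gro}. It is
essential for us that the constants are exactly those of the linear case.

\begin{lemma}\label{lem:apriori}
  Let $f\in\Lip(L,R)$ be defined on $\G$ and let $0<h\le T$. Then
  \begin{align}
    \label{eq:mono} \Gamma_{P_hf}(z)&\le\E\,\Gamma_f(z+Z_h)&&\text{for every $z$,}\\
    \label{eq:upper} V_hf(z)&\le h\,\E\,\Gamma_f(z+Z_h)&&\text{for every $z$,}\\
    \label{eq:lower} V_hf(z)&\ge h\,\Gamma_{P_hf}(z)-Ch^{3/2}&&\text{for almost every $z$.}
  \end{align}
  Here $C$ is as in Theorem~\ref{thm:cauchy}, and $\G$ carries the product of
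  Lebesgue measure and counting measure.
\end{lemma}

\begin{proof}
  Write $g:=P_hf$ and $F:=f(z+Z_h)$.\medskip

  \underline{1. Comparison with translates.} By~\eqref{eq:barcontr},
  \[
    d(g(z+w),g(z))\le\E\,d(f(z+Z_h+w),f(z+Z_h))\qquad\text{for all $w\in\G$.}
  \]
  Taking $w=\varepsilon v$, the reverse Fatou lemma yields
  $|\partial_vg|(z)\le\E\,|\partial_vf|(z+Z_h)$. Square this inequality and the
  one for $w=\be_i$, and apply the Cauchy--Schwarz inequality. This
  gives~\eqref{eq:mono}.\medskip

  \underline{2. The upper bound.} Split each of $B_h,N^1_h,\dots,N^l_h$ into
  $n$ increments of duration $h/n$. By Proposition~\ref{prop:ES},
  \begin{equation}\label{eq:infl}
    2V_hf(z)\le nI_0+\sum_{i=1}^lnI_i ,
  \end{equation}
  where $I_0$ and $I_i$ are the mean square changes of $F$ when one increment
  of $B$ or of $N^i$, respectively, is resampled.

  The pair formed by $B_h$ and its resampled version has the law of
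  \[
    \big(B_h,\ (1-\tfrac1n)B_h+\varepsilon_nG\big),\qquad
    n\varepsilon_n^2=(2-\tfrac1n)h .
  \]
  Hence $nI_0$ is at most the expectation of
  \[
    \Big(L|B_h|/\sqrt n+\sqrt n\,d\big(f(z+Z_h+\varepsilon_nG),f(z+Z_h)\big)\Big)^2 .
  \]
  This quantity is bounded by $L^2(|B_h|+\sqrt{2h}\,|G|)^2$. By the reverse
  Fatou lemma, $\limsup_nnI_0\le2h\,\E\,e_f(z+Z_h)$.

  Let $a$ be an increment of $N^i$ and $a'$ its copy. The event
  $\{a,a'\}=\{0,1\}$ has probability $2\lambda_ih/n+O(n^{-2})$, and the rest
  of the event $a\ne a'$ has probability $O(n^{-2})$. Moreover, $Z_h-a\be_i$
  is independent of $(a,a')$ and equals $Z_h$ with probability $1-O(1/n)$.
  Therefore
  \[
    nI_i\to2h\lambda_i\,\E\,d^2(f(z+Z_h+\be_i),f(z+Z_h)).
  \]
  Letting $n\to\infty$ in~\eqref{eq:infl} gives~\eqref{eq:upper}.\medskip

  \underline{3. The lower bound: Brownian part.} For $a\in X$, the function
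  $\phi_a:=d^2(a,g(\cdot))$ is Lipschitz on $\G$. By Rademacher's theorem, it
  has a gradient $\nabla\phi_a$ in the $\R^m$-variable almost everywhere. Apply
  this to $a=f(w)$ for each $w\in\G$. By Fubini's theorem, for almost every
  $z$, the gradient $\nabla\phi_{f(w)}(z)$ exists for almost every $w$. Fix
  such a point $z$. Since $z+Z_h$ has a density, $\nabla\phi_F(z)$ exists
  almost surely. Note that
  \begin{equation}\label{eq:grad}
    |\nabla\phi_F(z)\cdot v|\le2\,d(F,g(z))\,|\partial_vg|(z)
    \qquad\text{for all $v\in\R^m$.}
  \end{equation}

  Let $v\in\R^m$ and $F_\varepsilon:=f(z+\varepsilon v+Z_h)$. Applied to $F$
  and to $F_\varepsilon$, the variance inequality gives
  \begin{align*}
    d^2(g(z),g(z+\varepsilon v))&\le\E\big[\phi_F(z+\varepsilon v)-\phi_F(z)\big],\\
    d^2(g(z),g(z+\varepsilon v))&\le-\E\big[\phi_{F_\varepsilon}(z+\varepsilon v)
      -\phi_{F_\varepsilon}(z)\big].
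  \end{align*}
  The law of $F_\varepsilon$ is the law of $F$ under the density
  $\rho_\varepsilon:=\exp\big(\varepsilon v\cdot B_h/h-\varepsilon^2|v|^2/(2h)\big)$.
  Adding the two inequalities, we find
  \[
    2\,\frac{d^2(g(z),g(z+\varepsilon v))}{\varepsilon^2}\le
    \E\bigg[\frac{\phi_F(z+\varepsilon v)-\phi_F(z)}{\varepsilon}\cdot
    \frac{1-\rho_\varepsilon}{\varepsilon}\bigg].
  \]
  As $\varepsilon\to0+$, the first factor converges boundedly to
  $\nabla\phi_F(z)\cdot v$, and the second converges in $L^1$ to
  $-v\cdot B_h/h$. Thus
  \[
    2h\,|\partial_vg|^2(z)\le-\E\big[(\nabla\phi_F(z)\cdot v)(v\cdot B_h)\big].
  \]
  We integrate in $v$ against the standard Gaussian measure and
  use~\eqref{eq:grad}. This gives
  \begin{equation}\label{eq:key}
    h\,e_g(z)\le-\tfrac12\,\E\big[\nabla\phi_F(z)\cdot B_h\big]
    \le\E\big[d(F,g(z))\,|\partial_{B_h}g|(z)\big].
  \end{equation}
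  On the event $\{N_h=0\}$ we bound the last product by half the sum of the
  squares, and use $\E\,|\partial_{B_h}g|^2(z)=h\,e_g(z)$. The complementary
  event is independent of $B_h$ and has probability at most $\lambda h$. There
  the product is at most $2RL|B_h|$. So~\eqref{eq:key} implies
  \begin{equation}\label{eq:nojump}
    \E\big[d^2(F,g(z));\,N_h=0\big]\ge h\,e_g(z)-4RL\sqrt m\,\lambda\,h^{3/2}.
  \end{equation}
  If $\lambda=0$, this is~\eqref{eq:lower} with $C=0$.\medskip

  \underline{4. The lower bound: jump part.} The event $\{(0,N_h)=\be_i\}$ is
  independent of $B_h$ and has probability
  $\lambda_ihe^{-\lambda h}\ge\lambda_ih(1-\lambda h)$. On it, $F$ equals
  $F_i:=f(z+\be_i+B_h)$. Let $Z_h'$ be an independent copy of $Z_h$.
  By~\eqref{eq:barcontr},
  \[
    \E\,d(g(z+\be_i),F_i)\le\E\,d(f(z+\be_i+Z'_h),F_i)\le L\sqrt{2mh}+2R\lambda h .
  \]
  All the points involved lie in a ball of radius $R$, so
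  \[
    d^2(F_i,g(z))\ge d^2(g(z+\be_i),g(z))-4R\,d(g(z+\be_i),F_i).
  \]
  Consequently, with $C'$ depending only on $m,\lambda,L,R,T$,
  \[
    \E\big[d^2(F,g(z));\,(0,N_h)=\be_i\big]\ge
    h\lambda_i\,d^2(g(z+\be_i),g(z))-C'\lambda_ih^{3/2}.
  \]
  Summing over $i$ and adding~\eqref{eq:nojump} proves~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
  Let $x_r$ and $y_r$ be as in Lemma~\ref{lem:compare}. Fix $j$ with
  $s_{j-1}<s_j$. With $u_r$ from~\eqref{eq:markov}, define
  $\mathcal E(s_{j-1}):=0$ and
  \[
    \mathcal E(r):=\E\Big[\Gamma_{u_r(W_1,\dots,W_{j-1},\,\cdot\,)}(Z_r-Z_{s_{j-1}})\Big]
    \qquad\text{for $r\in\Pi'\cap(s_{j-1},s_j]$.}
  \]
  We apply Lemma~\ref{lem:apriori} with $W_1,\dots,W_{j-1}$ frozen.
  By~\eqref{eq:mono}, $\mathcal E$ is nondecreasing, and
  $\mathcal E\le(m+\lambda)L^2$. For consecutive points $s<t$ of
  $\Pi\cap[s_{j-1},s_j]$, inequality~\eqref{eq:upper} gives
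  \[
    \bV_s(y_t)\le(t-s)\,\mathcal E(t).
  \]
  For $r\in\Pi'\cap[s,t)$, we claim that
  \[
    \bV_r(y_{r^+})\ge(r^+-r)\,\mathcal E(r)-C(r^+-r)^{3/2}.
  \]
  This is trivial if $r=s_{j-1}$. Otherwise $Z_r-Z_{s_{j-1}}$ has a density and
  is independent of $W_1,\dots,W_{j-1}$, so the claim follows
  from~\eqref{eq:lower}. Since $\mathcal E(r)\ge\mathcal E(s)$,
  Lemma~\ref{lem:compare} now yields
  \[
    \E\,d^2(x_s,y_s)\le\E\,d^2(x_t,y_t)
    +|\Pi|\big(\mathcal E(t)-\mathcal E(s)\big)+C(t-s)|\Pi|^{1/2}.
  \]
  The increments of $\mathcal E$ are nonnegative, and their sum over
  $[s_{j-1},s_j]$ is at most $(m+\lambda)L^2$. Summing backwards from
  $x_T=y_T=\xi$, through at most $k$ such intervals, gives~\eqref{eq:cauchy}.
\end{proof}

\section{Interpolation properties}\label{sec:interpol}

In~\cite[Section~4]{HHL}, the Dirichlet-to-Neumann operator inherits from $A$
its monotonicity with respect to convex functionals. The operators $\bM_t$ have
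a similar property. We equip $X^k$ with the $\ell^2$-product metric.

\begin{theorem}\label{thm:jensen}
  Let $\phi:X^k\to[0,\infty]$ be convex and lower semicontinuous, and let
  $\xi_1,\dots,\xi_k\in L^1(X)$. Then for $s\le t$,
  \[
    \phi(\bM_s\xi_1,\dots,\bM_s\xi_k)\le
    \E\big[\phi(\bM_t\xi_1,\dots,\bM_t\xi_k)\,\big|\,\F_s\big].
  \]
\end{theorem}

\begin{proof}
  By~\eqref{eq:tower}, it suffices to treat $t=T$. The product $X^k$ is a
  Hadamard space in which barycenters are taken coordinatewise. So repeated use
  of Jensen's inequality gives the claim with $\bE^\Pi_s$ in place of $\bM_s$.
  By~\eqref{eq:conv}, the variables $\bE^\Pi_s\xi_i$ converge almost surely
  along some sequence of partitions, and $\phi$ is lower semicontinuous.
\end{proof}

Taking for $\phi$ the indicator of a closed convex set, or
$\phi=\psi(d/\alpha)$ with $\alpha>0$, we obtain the following.

\begin{corollary}
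  If $\xi$ takes values in a closed convex subset of $X$, then so does
  $\bM_t\xi$. For every $N$-function $\psi$, the Orlicz norms satisfy
  \[
    \|d(\bM_t\xi,\bM_t\hat\xi)\|_{L^\psi}\le\|d(\xi,\hat\xi)\|_{L^\psi}.
  \]
\end{corollary}

\section{Applications}\label{sec:app}

We begin with the remaining theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
  By the Markov property, $\bE_sf(\Xi^x_t)=P_{t-s}f(\Xi^x_s)$. If $\Pi$ is the
  partition of $[0,t]$ with steps $h_1,\dots,h_n$, it follows that
  \[
    \bE^\Pi_0f(\Xi^x_t)=P_{h_1}\cdots P_{h_n}f(x).
  \]
  So the limit exists by Theorem~\ref{thm:main} with $T=t$, and
  \begin{equation}\label{eq:repr}
    P^*_tf(x)=\bM_0f(\Xi^x_t).
  \end{equation}
  As a pointwise limit, $P^*_tf$ is Borel. Starting the same computation at
  time $s$ gives $\bM_sf(\Xi^x_t)=P^*_{t-s}f(\Xi^x_s)$. The other assertions
  now follow from~\eqref{eq:tower} and~\eqref{eq:contr}.
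\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
  To get~\eqref{eq:rate}, apply~\eqref{eq:cauchy} at time $0$ to
  $\xi=f(x+B_t)$, with $k=1$ and $\lambda=0$, and let $|\Pi'|\to0$.

  Now let $f$ be periodic and Lipschitz. All integrals below are over
  $\R^m/\Z^m$. Integration along segments and the Cauchy--Schwarz inequality
  give
  \[
    \int d^2(f(x+v),f(x))\dx\le\int|\partial_vf|^2\dx ,
  \]
  so $\D(f)\le\int e_f\dx$. Applied to $P_hf$ and combined
  with~\eqref{eq:lower}, this shows that $\int V_hf\dx\ge h\D(P_hf)$. Let $g$
  satisfy $\D(g)<\infty$. By~\eqref{eq:quad} and the symmetry of $B_h$,
  \[
    \int\E\,d^2(f(x+B_h),g(x))\dx\le d_2^2(f,g)+\tfrac h2\big(\D(f)+\D(g)\big).
  \]
  Hence~\eqref{eq:var} implies
  \[
    d_2^2(P_hf,g)\le d_2^2(f,g)+\tfrac h2\big(\D(f)+\D(g)\big)-h\D(P_hf).
  \]
  Moreover, $\D(P_hf)\le\D(f)$ by~\eqref{eq:barcontr}. We take $h=t/n$ and add
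  the inequalities for $f,P_hf,\dots,P_h^{n-1}f$. This gives
  \[
    d_2^2(P_h^nf,g)+\tfrac t2\D(P_h^nf)\le
    d_2^2(f,g)+\tfrac t2\D(g)+\tfrac h2\D(f).
  \]
  Since $\D$ is lower semicontinuous, letting $n\to\infty$ yields
  \begin{equation}\label{eq:evi}
    d_2^2(P^*_tf,g)+\tfrac t2\D(P^*_tf)\le d_2^2(f,g)+\tfrac t2\D(g).
  \end{equation}
  The maps $P^*_t$ are contractions for $d_2$, and
  $d(P^*_tf,f)\le L\sqrt{mt}$ if $f$ is $L$-Lipschitz. Lipschitz maps are
  dense, as in Proposition~\ref{prop:dense}. So $(P^*_t)$ extends to a
  continuous semigroup on $L^2(\R^m/\Z^m,X)$ which satisfies~\eqref{eq:evi}.
  This is the evolution variational inequality for $\D/4$, which characterizes
  its gradient flow \cite[Theorem~4.0.4]{AGS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
  Extend $\varphi$ by the value $o$ outside $S$, and let $R$ bound
  $d(o,\varphi)$. Since $P^*_s\varphi=\varphi$ on $S$,
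  \[
    d(P^*_{t+s}\varphi,P^*_t\varphi)\le p_t\,d(P^*_s\varphi,\varphi)
    \le2R\,p_t(\cdot,M\setminus S).
  \]
  So $u:=\lim_{t\to\infty}P^*_t\varphi$ exists pointwise and equals $\varphi$
  on $S$. By dominated convergence,
  \[
    d(P^*_tu,P^*_{t+s}\varphi)\le p_t\,d(u,P^*_s\varphi)\to0
    \qquad\text{as $s\to\infty$,}
  \]
  and hence $P^*_tu=u$. Theorem~\ref{thm:semigroup} shows that $u(\Xi^x_t)$ is
  a martingale. For any two bounded solutions, \eqref{eq:repr}
  and~\eqref{eq:contr} give
  \[
    d(u(x),\hat u(\hat x))\le\E\,d\big(u(\Xi^x_n),\hat u(\Xi^{\hat x}_n)\big).
  \]
  Letting $n\to\infty$ proves~\eqref{eq:dirichlet}, and with it uniqueness.
\end{proof}

We close with three classes of examples. In each of them, $X$ is an arbitrary
Hadamard space.\medskip

\emph{Diffusions.} Let
$\mathcal L=\frac12\sum_{i,j}(\sigma\sigma^{\top})_{ij}\partial_i\partial_j+b\cdot\nabla$
on $\R^m$, with Lipschitz $\sigma$ and $b$. The associated stochastic
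differential equation has strong solutions, so Theorem~\ref{thm:semigroup}
applies, even if $\mathcal L$ is degenerate. The same is true for Brownian
motion with a smooth drift on any Riemannian manifold, after adding a cemetery
point. Indeed, this process is obtained from a Euclidean Brownian motion by
stochastic development~\cite{Hsu}.

If $\mathcal L$ is uniformly elliptic and $\Omega$ is a bounded smooth domain,
we stop the process on $S=\partial\Omega$. Theorem~\ref{thm:dirichlet} then
solves the Dirichlet problem for $\mathcal L$-harmonic maps
$\overline\Omega\to X$. In this situation the exit point is continuous in
probability as a function of the starting point. So by~\eqref{eq:dirichlet},
continuous boundary values give continuous solutions. This covers the
non-variational operators underlying the Hermitian harmonic maps of Jost and
Yau~\cite{JY}.\medskip

\emph{The fractional Laplacian.} For $0<s<1$, the symmetric $2s$-stable process
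is driven by a Poisson random measure. Hence Theorem~\ref{thm:semigroup}
defines the heat flow of $(-\Delta)^s$ for maps into $X$. Stopping the process
when it leaves a bounded open set, Theorem~\ref{thm:dirichlet} solves the
Dirichlet problem with bounded exterior values.\medskip

\emph{The Bessel-type operator.} On $M=\R^m\times[0,\infty)$, consider the
extension operator
\[
  \Delta_x+\partial_r^2+\frac{1-2s}{r}\,\partial_r
\]
of Caffarelli and Silvestre~\cite{CaS}. Half of it generates a Brownian motion
in $x$ together with an independent Bessel process of dimension $2-2s$ in $r$.
The latter reaches $0$ almost surely, and we stop there. So every bounded Borel
map $\varphi:\R^m\to X$ has a unique bounded extension $u$ in the sense of
Theorem~\ref{thm:dirichlet}. By~\eqref{eq:dirichlet}, $d(u,\hat u)$ is
dominated by the linear extension of $d(\varphi,\hat\varphi)$, and each
$u(\cdot,r)$ is $L$-Lipschitz if $\varphi$ is.

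\end{document}
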